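\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\ex}{{\rm e}}
\newcommand{\bfs}{{\bf s}}
\newcommand{\bft}{{\bf t}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfU}{{\bf U}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\allowdisplaybreaks

\begin{document}
\title[Distance covariance from few locations]{Distance covariance for random fields observed at polylogarithmically many locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

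\begin{abstract}
We ask at how many locations each of $n$ replicates of two random fields must be observed if an independence test is to retain the power of the distance covariance test on complete paths. For a class of fields that includes all fractional Brownian sheets, a power of $\log n$ is enough. We construct a design and a test of guaranteed level whose power is asymptotically at least that of the complete-path test, uniformly over all joint laws with given marginals. No smoothness is assumed. In the design, replicates share random locations within blocks of all dyadic sizes. Lattices, common random locations and individual random locations all need a power of $n$, already for Brownian sheets. The proof rests on an inequality which shows that observation at a suitably randomized number of random locations hardly decreases distance covariance on average. We also identify $\log n$ as the critical number of locations for the minimax exponent over flat fields, and find the minimax rate for H\"older fields over all adaptive designs up to logarithms.\\
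Keywords: Distance covariance, random field, independence test, sampling design, minimax rate
\end{abstract}
\subjclass{Primary 62G10; Secondary 62G20, 62M40, 62K05}
\maketitle

\section{Introduction to the problem}
\subsection{Distance covariance for random fields and literature review}
Let $B\subset\R^d$ be a bounded Borel set of Lebesgue measure one, and let $X,Y$ be measurable separable random fields on $B$ with bounded paths. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$-norm and the supremum norm on $B$, and $(X_i,Y_i)$ for iid copies of $(X,Y)$, called replicates. For fixed $\beta\in(0,2)$ the {\em distance covariance} is
\begin{align}\label{eq:T}
T=T(X,Y)&=\E\big[\|X_1-X_2\|_2^\beta\|Y_1-Y_2\|_2^\beta\big]+\E\big[\|X_1-X_2\|_2^\beta\|Y_3-Y_4\|_2^\beta\big]\\
&\quad-2\,\E\big[\|X_1-X_2\|_2^\beta\|Y_1-Y_3\|_2^\beta\big]\,.\nonumber
\end{align}
Its value at the empirical law of $n$ replicates is denoted by $T_n$. The notion goes back to Feuerverger \cite{F} and Sz\'ekely et al.\ \cite{SRB}. If $\E[\|X\|_2^{2\beta}+\|Y\|_2^{2\beta}]<\infty$, then $T\ge0$ and
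\begin{equation}\label{eq:iff}
T(X,Y)=0\quad\Longleftrightarrow\quad X,Y\text{ are independent elements of }L^2(B)\,;
\end{equation}
see Lyons \cite{L}, Dehling et al.\ \cite{DMMST} and Janson \cite{J}. By the {\em complete-path test} of level $\alpha\in(0,1)$ we mean the test that rejects independence if $nT_n$ exceeds the $(1-\alpha)$-quantile $t_n$ of its distribution under random permutation of $Y_1,\ldots,Y_n$.

In practice a replicate is seen at a finite number $p$ of locations, and three designs have been studied. Matsui et al.\ \cite{MMS} give every replicate its own random locations. Dehling et al.\ \cite{DMMST} use a grid on $[0,1]$. Matsui, Mikosch, Roozegar and Tafakori \cite{MMRT}, whose paper is our starting point, use a lattice in $[0,1]^d$ or one set of random locations common to all replicates. For Brownian sheets and $\beta=1$ their limit theorem on the lattice assumes $p/n^{2d}\to\infty$, and their bootstrap at random locations assumes $\sum_np_n^{-1/2}<\infty$. These results concern the null hypothesis, and \cite{DMMST} also treats fixed alternatives. They leave open how much power is lost by discretization, and how many locations are needed to lose none.

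Common and individual locations are also the two standard designs of functional data analysis; see Cai and Yuan \cite{CY}. Miao et al.\ \cite{MZW} test independence after reconstructing each curve from dense measurements. Zhu and Wang \cite{ZW} explain the difficulty of comparing whole laws from sparse measurements and test marginal laws instead. Fast kernel and distance tests \cite{CPS,DDM,HH} save computing time, but read every coordinate of the data. We are not aware of an earlier test that retains the power of a complete-path test, uniformly over alternatives, from a subpolynomial number of locations.

\subsection{Distance covariance on a random network}\label{subsec:network}
Fix real numbers $\kappa\ge1$, $\Lambda\ge2$ and an integer $m\ge1$. With $\Theta$ uniform on $[0,2\pi]$, put
\begin{equation}\label{eq:q}
q=4\kappa m\,\big|\Lambda+1+(\Lambda-1)\,\ex^{i\Theta}\big|^2\,.
\end{equation}
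Thus $q$ has the arcsine law on $[16\kappa m,16\kappa m\Lambda^2]$. Given $q$, let $\bfU_1,\ldots,\bfU_N$ be the points of a Poisson process on $B$ with intensity $q$. If $N>2q$ we delete them all. We call $q$ together with the remaining points a {\em network} $\omega$. It has at most $32\kappa m\Lambda^2$ points and defines the seminorm
\begin{equation}\label{eq:norm}
\|f\|_\omega^2=\frac1q\sum_if^2(\bfU_i)\le2\,\|f\|_\infty^2\,.
\end{equation}
Replacing $\|\cdot\|_2$ by $\|\cdot\|_\omega$ in $T$ and $T_n$ gives $T^\omega$ and $T_n^\omega$. Up to a scale factor, $T_n^\omega$ is the statistic of \cite{MMRT} at random locations. Networks are always independent of the fields, and $\E_\omega,\P_\omega$ refer to the network alone.

\subsection{Organization of the paper}
The results are as follows.
\begin{enumerate}
\item[(i)] Section~\ref{sec:ineq} gives the basic inequality $T\le\ex^{8m/\Lambda}(\E_\omega[T^\omega]+\text{error})$. The error is exponentially small in $m$ unless differences of paths have narrow spikes.
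\item[(ii)] Section~\ref{sec:test} contains the design, the test and the main result, Theorem~\ref{thm:main}. For Brownian sheets in any dimension, no power is lost if $p/\log^7n\to\infty$.
\item[(iii)] Section~\ref{sec:lower} shows that, for the same fields, the three earlier designs need polynomially many locations, whatever test is applied.
\item[(iv)] Section~\ref{sec:minimax} gives minimax rates over all designs, including adaptive ones.
\end{enumerate}
The longer proofs are collected in Sections~\ref{sec:proof1}--\ref{sec:proof3}.

Several ingredients are borrowed. Thulin \cite{Th} averaged Hotelling's statistic over random subsets of coordinates. The law \eqref{eq:q} is a continuous form of Richardson extrapolation at Chebyshev nodes, whose stability is exploited, for example, in \cite{LKW}. The dyadic blocks implement Levin's work investment strategy from property testing; see Goldreich \cite{G}. The lower bounds use the classical link between codes and limited independence, and moment matching as in \cite{CL,LNS}.

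\section{Random field at a network of random intensity}\label{sec:ineq}
\subsection{Technical conditions}
The letter $c$ stands for finite positive constants which may change from line to line. A function $f$ on $B$ is {\em $\kappa$-flat} if $\|f\|_\infty^2\le\kappa\|f\|_2^2$. This property involves no continuity. We write
\begin{align*}
M(X)&=\big(\E\big[\|X_1-X_2\|_\infty^{2\beta}\big]\big)^{1/2}\,,\\
V_\kappa(X)&=\big(\E\big[\|X_1-X_2\|_2^{2\beta}\,\1(X_1-X_2\text{ is not $\kappa$-flat})\big]\big)^{1/2}\,.
\end{align*}

\begin{proposition}\label{prop:ineq}
There is an absolute constant $c$ such that for all $\kappa,\Lambda,m$ and all pairs $(X,Y)$ with $M(X)+M(Y)<\infty$,
\[
T\le\ex^{8m/\Lambda}\Big(\E_\omega[T^\omega]+c\,\big(\ex^{-m}M(X)M(Y)+V_\kappa(X)M(Y)+M(X)V_\kappa(Y)\big)\Big)\,.
\]
\end{proposition}
We prove this in Section~\ref{sec:proof1}. A network reproduces a single distance only up to an error of order $q^{-1/2}$. The much smaller error in the proposition comes from the randomness of $q$ and the positivity of $T^\omega$.

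The choice $\Lambda=16$ gives a quantitative form of \eqref{eq:iff}. Suppose that $V_\kappa(X)=V_\kappa(Y)=0$ and that the restrictions of $X$ and $Y$ to any $k$ points are independent. Then $T\le c\,M(X)M(Y)\,\ex^{-k/(c\kappa)}$.

The conditions for the main result involve only the two marginal laws and a sequence $\kappa_n\ge1$.\\[2mm]
{\bf Condition (A)}
\begin{enumerate}
\item[(A1)] {\em Moments.} $\E[\|X\|_\infty^{4\beta}+\|Y\|_\infty^{4\beta}]<\infty$.
\item[(A2)] {\em Flatness.} $n\,(V_{\kappa_n}(X)+V_{\kappa_n}(Y))\to0$.
\item[(A3)] {\em Number of locations.} $p_n/(\kappa_n\log^5n)\to\infty$.
\end{enumerate}
Since $V_\kappa$ decreases in $\kappa$, one can fix $\kappa_n$ from the budget alone, for instance as $p_n/\log^6n$.

\subsection{Some examples}
\begin{example}\label{ex:gauss}
Let $X=G+Z$. Here $G$ is a centered Gaussian field with bounded paths whose covariance operator has eigenvalues $\la_1\ge\la_2\ge\cdots$ with $\la_k\ge c\,k^{-a}$. The field $Z$ is independent of $G$ and arbitrary, except that $\|Z\|_\infty$ has a sub-Gaussian tail. Then (A1) and (A2) hold for $X$ with $\kappa_n=c\log^an$.

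Indeed, let $f=X_1-X_2$. By Fernique's theorem $\|X\|_\infty$ is sub-Gaussian, so $\P(\|f\|_\infty^2>c\log n)\le n^{-5}$. Given $Z_1,Z_2$, projection on the first $k$ eigenfunctions shows that $\|f\|_2^2$ is stochastically larger than $2\la_k\chi^2_k$. By Chernoff's bound, $\P(\chi_k^2\le k/4)\le\ex^{-k/4}$. Take $k=\lceil20\log n\rceil$. Then $f$ is $(c/\la_k)$-flat outside an event of probability $2n^{-5}$, and the Cauchy--Schwarz inequality gives $V_{\kappa_n}(X)=O(n^{-5/4})$.
\end{example}

\begin{example}\label{ex:sheet}
The covariance operator of a fractional Brownian sheet with Hurst parameter $(H_1,\ldots,H_d)$ is the tensor product of those of $d$ fractional Brownian motions. The $k$th eigenvalue of the $i$th factor has order $k^{-1-2H_i}$; see Bronski \cite{Br}. Hence Example~\ref{ex:gauss} applies with $a=1+2\min_iH_i$, and (A3) becomes
\[
p_n\big/(\log n)^{6+2\min_iH_i}\to\infty\,.
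\]
The exponent does not depend on $d$ or $\beta$.
\end{example}

\begin{example}\label{ex:holder}
If $f$ is not $\kappa$-flat, then $\|f\|_2<\kappa^{-1/2}\|f\|_\infty$. So $V_\kappa(X)\le\kappa^{-\beta/2}M(X)$ for every field. Now let $B=[0,1]^d$, $s\in(0,1]$, and suppose that the paths of $X$ satisfy
\begin{equation}\label{eq:holder}
|x(\bfu)|\le1\,,\qquad|x(\bfu)-x(\bfv)|\le|\bfu-\bfv|^s\,.
\end{equation}
For a difference $f$ of two such paths, $|f|\ge\|f\|_\infty/2$ within distance $(\|f\|_\infty/4)^{1/s}$ of a maximum of $|f|$. Hence $\|f\|_2^2\ge c\,\|f\|_\infty^{2+d/s}$. If $f$ is not $\kappa$-flat it follows that $\|f\|_\infty\le c\,\kappa^{-s/d}$, and therefore $V_\kappa(X)\le c\,\kappa^{-\beta(s/d+1/2)}$.
\end{example}

\section{Random field at networks shared within blocks}\label{sec:test}
\subsection{The design and the test}
From now on $n$ is large and $m=\lceil2\log n\rceil$. The design has one further parameter, an integer $1\le J\le n$. All networks in it are drawn independently, before anything is observed. It has two parts.

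{\em The common part.} All replicates are observed on networks $\omega_1,\ldots,\omega_J$, and we put
\[
\ov T_n=\frac1J\sum_{j=1}^JT_n^{\omega_j}\,.
\]
Let $\ov t_n$ be the $(1-\alpha+1/n)$-quantile of the permutation distribution of $n\ov T_n$.

{\em The scan.} Put $R=\lceil3\log_2n\rceil$ and $n'=\lfloor n/(R\lfloor\log_2n\rfloor)\rfloor$. For each $b\in\{2,4,8,\ldots\}$ with $b\le n'$, form $\lfloor n'/b\rfloor$ {\em blocks}, each consisting of $R$ {\em groups} of $b$ replicates. There are enough replicates to make all groups disjoint. Each block is observed on $J$ networks of its own.

For a group $I$ and a network $\omega$ of its block, let $T_I^\omega$ be the sample distance covariance of the group and let $a_I^\omega(X)=b^{-2}\sum_{k,l\in I}\|X_k-X_l\|_\omega^\beta$. The group {\em signals} on $\omega$ if
\[
(b-1)\,T_I^\omega>16\,a_I^\omega(X)\,a_I^\omega(Y)\,.
\]
The scan gives an {\em alarm} if, for some block and one of its networks, at least $R/2$ of the groups signal.

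The {\em block test} rejects independence if $n\ov T_n>\ov t_n$ or there is an alarm. The scan is needed because $\E_\omega[T^\omega]$ may come from rare networks, which the common part would miss. On such networks the dependence is strong, so small groups can detect it, and many small groups can try many networks.

\begin{proposition}\label{prop:scan}
\begin{enumerate}
\item[\rm1.] If $X,Y$ are independent, then $\P(\text{alarm})\le1/n$.
\item[\rm2.] Assume {\rm(A1)}. There is a sequence $\tau_n\asymp n^{-1}\log^2n$, depending only on $\beta$ and a bound for the moments in {\rm(A1)}, such that
\[
\P(\text{no alarm})\le n^{-3}+\exp\Big(-\frac J{2\tau_n}\,\E_\omega\big[T^\omega\1(T^\omega\ge\tau_n)\big]\Big)\,.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:limit}
Fix marginal laws which satisfy {\rm(A1)} and are non-degenerate in $L^2(B)$. For each $n$ let the replicates have an arbitrary joint law $P_n$ with these marginals.
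\begin{enumerate}
\item[\rm1.] For every network $\omega$ we have $\E[(\sqrt{T_n^\omega}-\sqrt{T^\omega})^4]\le c\,n^{-2}$, where $c$ does not depend on $\omega$ or $P_n$. The same bound holds for $T_n$ and $T$.
\item[\rm2.] The quantiles $t_n$ and $\ov t_n$ converge in probability to the same constant $t_\alpha$.
\item[\rm3.] Every subsequence has a further subsequence along which $nT_n$ either tends to $\infty$ in probability or converges in distribution to a law without atoms.
\end{enumerate}
\end{proposition}
Both propositions are proved in Section~\ref{sec:proof2}.

\subsection{Main result}
Under (A3) we choose
\begin{equation}\label{eq:par}
r_n=\min\Big(\frac{p_n}{\kappa_n\log^5n},\,\log n\Big)^{1/4},\qquad\kappa=\kappa_n\,,\qquad\Lambda=r_n\log n\,,\qquad J=\lceil r_n\log^2n\rceil\,.
\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(A3)} and choose the parameters by \eqref{eq:par}.
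\begin{enumerate}
\item[\rm1.] For all large $n$, the block test observes each replicate at no more than $p_n$ locations, and it rejects with probability at most $\alpha$ whenever $X,Y$ are independent.
\item[\rm2.] Fix non-degenerate marginal laws satisfying {\rm(A1)} and {\rm(A2)}. Then
\[
\sup_P\;\P\big(\text{the complete-path test rejects and the block test does not}\big)\to0\,,
\]
where the supremum is over all joint laws $P$ of $(X,Y)$ with these marginals.
\end{enumerate}
\end{theorem}
In particular, the power of the block test is at least that of the complete-path test minus $o(1)$, uniformly over fixed and local alternatives of any form.

\begin{proof}
{\bf1.} A replicate is observed on at most $2J$ networks, hence at no more than $64J\kappa m\Lambda^2\le c\,r_n^3\kappa_n\log^5n\le c\,p_n/r_n$ locations, and $r_n\to\infty$. Given the networks, the permutation test has level $\alpha-1/n$. The scan adds at most $1/n$ by Proposition~\ref{prop:scan}.

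{\bf2.} Take any sequence $(P_n)$ of joint laws with the given marginals. It is enough to find, inside any subsequence, a further one along which the probability tends to zero. Put
\[
\delta_n=n\,\E_\omega\big[T^\omega\1(T^\omega\ge\tau_n)\big]\,,
\]
and note that $n\tau_n/J\to0$. If $\delta_n$ stays away from zero along a subsequence, then the probability of an alarm tends to one along it, by Proposition~\ref{prop:scan}. So we may assume that $\delta_n\to0$.

Write $S_\omega=nT_n^\omega$ and $D_\omega=n(\sqrt{T_n^\omega}-\sqrt{T^\omega})^2$. Then $S_\omega\le2nT^\omega+2D_\omega$, and $\E[D_\omega^2]\le c$ for each $\omega$ by Proposition~\ref{prop:limit}. Hence
\[
\E\,\E_\omega\big[S_\omega\1(T^\omega\ge\tau_n)\big]\le2\delta_n+c\,\P_\omega(T^\omega\ge\tau_n)\le2\delta_n+c\,\delta_n/(n\tau_n)\to0\,.
\]
Now apply Proposition~\ref{prop:ineq} to the empirical law of the sample. The empirical values of $M^2$ and $V_\kappa^2$ have means at most $M^2$ and $V_\kappa^2$. By the Cauchy--Schwarz inequality, (A2) and $\ex^{-m}\le n^{-2}$, the error term has mean $o(1/n)$. Since $m/\Lambda\to0$, we get
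\begin{equation}\label{eq:up}
nT_n\le(1+o(1))\,\mu_n+o_\P(1)\,,\qquad\text{where }\mu_n=\E_\omega\big[S_\omega\1(T^\omega<\tau_n)\big]\,.
\end{equation}

If $T^\omega<\tau_n$, then either $S_\omega\le4n\tau_n$ or $S_\omega\le4D_\omega$, so that $S_\omega^2\le4n\tau_nS_\omega+16D_\omega^2$. Given the replicates, the average of $S_{\omega_j}\1(T^{\omega_j}<\tau_n)$ over $j\le J$ therefore has mean $\mu_n$ and variance at most $(4n\tau_n\mu_n+16\,\E_\omega[D_\omega^2])/J$. This average does not exceed $n\ov T_n$. By Chebyshev's inequality,
\begin{equation}\label{eq:down}
n\ov T_n\ge\mu_n-o_\P(1)\,(1+\mu_n)\,.
\end{equation}

From \eqref{eq:up} and \eqref{eq:down} we obtain $nT_n\le(1+o_\P(1))\,n\ov T_n+o_\P(1)$. By part 2 of Proposition~\ref{prop:limit}, on the event $\{nT_n>t_n,\ n\ov T_n\le\ov t_n\}$ we thus have $|nT_n-t_\alpha|\le o_\P(1)$. By part 3, the probability of this event tends to zero along a subsequence.
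\end{proof}

\begin{remark}
If all replicates must share their locations, the scan can be dropped at the price of $p_n/(\kappa_n\,n\log^3n)\to\infty$. Let $r_n^4$ be this ratio, and take $J=\lceil r_nn\rceil$ and $\Lambda=r_n\log n$; the restriction $J\le n$ concerns only the scan. The proof then applies with $\tau_n$ replaced by a constant larger than all $T^\omega$.
\end{remark}

\begin{remark}
The geometry of $B$ has not been used. Step functions represent random vectors of arbitrary dimension, and Propositions~\ref{prop:ineq} and~\ref{prop:scan} hold uniformly in that dimension. If $Y$ is a constant field equal to a binary label, $T$ is a multiple of the energy distance between the two classes, so the results cover the two-sample problem as well.
\end{remark}

\section{Random field at a lattice, at common or at individual locations}\label{sec:lower}
A {\em design with $p$ locations} is a rule which repeatedly selects a replicate $i$ and a point $\bfu$ and observes $(X_i(\bfu),Y_i(\bfu))$, at most $p$ times for each $i$. The rule may be randomized and may depend on all earlier observations.

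\begin{theorem}\label{thm:lower}
Let both marginal laws be that of the Brownian sheet on $[0,1]^d$. Consider any sequence of tests of level $\alpha$ based on one of the following designs:
\begin{enumerate}
\item[\rm1.] the lattice $\{1/K,\ldots,1\}^d$ with $p=K^d=o(n^{d/2})$;
\item[\rm2.] a set of $p=o(n^{1/2})$ locations, common to all replicates and either deterministic or independent of the fields;
\item[\rm3.] $p\le n^{1/9}$ iid uniform locations, drawn independently for each replicate;
\item[\rm4.] an arbitrary design with $p\le\log n/(3\log\log n)$ locations.
\end{enumerate}
Then there are joint laws $P_n$ with these marginals and $nT\to\infty$ under which the tests have power at most $\alpha+o(1)$.
\end{theorem}
The proof is in Section~\ref{sec:proof3}. Under the laws $P_n$ the power of the complete-path test tends to one, by Proposition~\ref{prop:limit}. So does the power of the block test if $p_n/\log^7n\to\infty$, by Example~\ref{ex:sheet}. Hence none of the three earlier designs can replace the block design in Theorem~\ref{thm:main}, and its number of locations is optimal up to the power of the logarithm. We do not know the best power. The constants in the block test are not tuned for small samples.

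\section{Minimax rates over all designs}\label{sec:minimax}
Let $B=[0,1]^d$ and let $\mathcal P$ be a class of joint laws. Define $\vep_{n,p}(\mathcal P)$ as the infimum of those $\vep>0$ for which some design with $p$ locations admits a test with the following two properties. It rejects with probability at most $0.1$ under every product law in $\mathcal P$, and with probability at least $0.9$ under every law in $\mathcal P$ with $T\ge\vep$.

Let $\mathcal F_\kappa$ consist of all laws with $|X|,|Y|\le1$ and $V_\kappa(X)=V_\kappa(Y)=0$. Let $\mathcal H_s$ consist of all laws under which the paths of both fields satisfy \eqref{eq:holder}.

\begin{theorem}\label{thm:minimax}
Fix $\kappa\ge10$ and $s\in(0,1]$. There is a constant $c$ such that the following holds for all large $n$ and all $p\ge1$.
\begin{enumerate}
\item[\rm1.] For flat fields,
\[
c^{-1}\max\big(n^{-1},\ex^{-cp}\big)\le\vep_{n,p}(\mathcal F_\kappa)\le c\,n^{-1+c\sqrt{(\log n)/p}}\,\log^2n\,.
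\]
Hence the rate is $n^{-1+o(1)}$ if $p/\log n\to\infty$, and $n^{-o(1)}$ if $p/\log n\to0$.
\item[\rm2.] For H\"older fields,
\[
(\log n)^{-c}\le\frac{\vep_{n,p}(\mathcal H_s)}{n^{-1}+p^{-\beta(s/d+1/2)}}\le(\log n)^c\,.
\]
If only the lattice is allowed, the rate is at least $c^{-1}p^{-\beta s/d}$.
\end{enumerate}
\end{theorem}
Part 2 shows that some condition like (A2) is unavoidable. The gain of $1/2$ in the exponent over the lattice parallels that of Monte Carlo over deterministic integration, found by Bakhvalov \cite{Ba}.

\begin{proof}
We prove the upper bounds here and the lower bounds in Section~\ref{sec:proof3}. Use the scan alone, with $J=1$. By Proposition~\ref{prop:scan} its level is at most $1/n$, and its power is at least $0.9$ if $\E_\omega[T^\omega]\ge7\tau_n$. By Proposition~\ref{prop:ineq}, this is the case if
\[
T\ge c\,\ex^{8m/\Lambda}\big(n^{-1}\log^2n+V_\kappa(X)+V_\kappa(Y)\big)\,.
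\]
The design has at most $32\kappa m\Lambda^2$ locations. For part 1 take $\Lambda=(p/(32\kappa m))^{1/2}$. For part 2 use networks with $\Lambda=m$ and $\kappa=p/(32m^3)$, and apply Example~\ref{ex:holder}. If these choices give $\Lambda<2$ or $\kappa<1$, the claim holds for large $c$ because $T$ is bounded on both classes.
\end{proof}

\section{Proof of Proposition~\ref{prop:ineq}}\label{sec:proof1}
The first lemma is the reason for the choice \eqref{eq:q}.

\begin{lemma}\label{lem:extra}
There is a real function $w$ with $|w|\le\ex^{8m/\Lambda}$ such that $Q(0)=\E[w(q)\,Q(1/q)]$ for every real polynomial $Q$ of degree at most $2m$.
\end{lemma}
\begin{proof}
Write $q=r\,|1+\rho\,\ex^{i\Theta}|^2$ with $r=4\kappa m(\Lambda+1)^2$ and $\rho=(\Lambda-1)/(\Lambda+1)$. Put $h(z)=(z+\rho)/(1+\rho z)$. The function
\[
F(z)=h(z)^{2m}\,Q\Big(\frac z{r\,(z+\rho)(1+\rho z)}\Big)
\]
has a removable singularity at $-\rho$, so it is holomorphic for $|z|<1/\rho$. We have $F(0)=\rho^{2m}Q(0)$. For $z=\ex^{i\Theta}$ we have $|h(z)|=1$, and the argument of $Q$ equals $1/q$. The mean value property gives the identity with $w=\rho^{-2m}\,{\rm Re}\,\big(h(\ex^{i\Theta})^{2m}\big)$. This is an even function of $\Theta$, hence a function of $q$. Finally, $\log(1/\rho)\le2/(\Lambda-1)\le4/\Lambda$.
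\end{proof}

\begin{lemma}\label{lem:poly}
For $\kappa$-flat $f,g$ there is a real polynomial $Q$ of degree at most $2m$ with $Q(0)=\|f\|_2^\beta\|g\|_2^\beta$ such that, for all $q\ge16\kappa m$,
\[
\Big|\E_\omega\big[\|f\|_\omega^\beta\|g\|_\omega^\beta\mid q\big]-Q(1/q)\Big|\le c\,\ex^{-m}\,\|f\|_\infty^\beta\|g\|_\infty^\beta\,.
\]
\end{lemma}
\begin{proof}
The claim is trivial if $f=0$ or $g=0$. By homogeneity we may therefore assume $\|f\|_2=\|g\|_2=1$, so that $f^2,g^2\le\kappa$. We condition on $q$ throughout. Using the Poisson points before deletion, put
\[
\xi=\frac1q\sum_{i=1}^Nf^2(\bfU_i)-1\,,\qquad\eta=\frac1q\sum_{i=1}^Ng^2(\bfU_i)-1\,.
\]
Since $\ex^x-1-x\le x^2$ for $|x|\le1$ and $\int f^4\le\kappa$, we have for $|t|\le q/\kappa$,
\[
\E[\ex^{t\xi}]=\exp\Big(q\int_B\big(\ex^{tf^2/q}-1-tf^2/q\big)\,d\bfu\Big)\le\ex^{t^2\kappa/q}\,.
\]
Take $t=\pm4m$ and use $x^{2m}\le(2\ex)^{-2m}\ex^{4m|x|}$. This gives
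\[
\E[\xi^{2m}]\le2\,(2\ex)^{-2m}\ex^m\le2\,\ex^{-2m}\,.
\]
Moreover, $\E[(1+\xi)^\beta]\le(1+\kappa/q)^{\beta/2}\le2$. The same bounds hold for $\eta$.

Let $L$ be the Taylor polynomial of degree $m-1$ of $(1+x)^{\beta/2}$ at zero. Then
\[
|(1+x)^{\beta/2}-L(x)|\le|x|^m\,,\qquad x\ge-1\,.
\]
For $|x|\le1$ this follows from $\sum_{k\ge1}|\binom{\beta/2}k|=1$, and for $x>1$ from Lagrange's form of the remainder. By the Cauchy--Schwarz inequality,
\begin{align*}
&\E\big|(1+\xi)^{\beta/2}(1+\eta)^{\beta/2}-L(\xi)L(\eta)\big|\\
&\qquad\le\E\big[|\xi|^m(1+\eta)^{\beta/2}+|\eta|^m(1+\xi)^{\beta/2}+|\xi\eta|^m\big]\le6\,\ex^{-m}\,.
\end{align*}

The variables $\xi,\eta$ are centered, and their joint cumulant of order $(j,k)$ with $j+k\ge2$ is $q^{1-j-k}\int f^{2j}g^{2k}$. Hence, for $j+k\ge1$, the moment $\E[\xi^j\eta^k]$ is a polynomial in $1/q$ of degree less than $j+k$ without constant term. It follows that $\E[L(\xi)L(\eta)]=Q(1/q)$, where $Q$ has degree at most $2m$ and $Q(0)=1$.

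It remains to account for deletion. It changes the expectation by at most $\|f\|_\infty^\beta\|g\|_\infty^\beta$ times $\E[(N/q)^\beta\1(N>2q)]$. Since $\P(N>2q)\le\ex^{-q/3}$, the last expectation is at most $c\,\ex^{-q/6}\le c\,\ex^{-m}$.
\end{proof}

We can now prove the proposition. For bounded $f,g$ put
\[
\Delta(f,g)=\|f\|_2^\beta\|g\|_2^\beta-\E_\omega\big[w(q)\,\|f\|_\omega^\beta\|g\|_\omega^\beta\big]\,.
\]
If both functions are $\kappa$-flat, the two lemmas give
\[
|\Delta(f,g)|\le c\,\ex^{8m/\Lambda}\,\ex^{-m}\,\|f\|_\infty^\beta\|g\|_\infty^\beta\,.
\]
For arbitrary $f$, Jensen's inequality gives $\E_\omega[\|f\|_\omega^\beta]\le\|f\|_2^\beta$. Together with \eqref{eq:norm} this yields
\[
|\Delta(f,g)|\le3\,\ex^{8m/\Lambda}\,\|f\|_2^\beta\|g\|_\infty^\beta\,.
\]
We use this bound if $f$ is not flat, and the symmetric one if $g$ is not flat. Insert the three pairs of differences that occur in \eqref{eq:T} and take expectations. By the Cauchy--Schwarz inequality,
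\[
\big|T-\E_\omega[w(q)T^\omega]\big|\le c\,\ex^{8m/\Lambda}\big(\ex^{-m}M(X)M(Y)+V_\kappa(X)M(Y)+M(X)V_\kappa(Y)\big)\,.
\]
Since $T^\omega\ge0$, we have $\E_\omega[w(q)T^\omega]\le\ex^{8m/\Lambda}\,\E_\omega[T^\omega]$, and the proposition follows.\qed

\section{Proofs of Propositions~\ref{prop:scan} and~\ref{prop:limit}}\label{sec:proof2}
\subsection{Hilbert space representation}
Let $\|\cdot\|$ be $\|\cdot\|_2$ or $\|\cdot\|_\omega$ for a fixed network; we omit the superscript $\omega$ in this subsection. By Schoenberg's theorem \cite{Sch}, there is a map $\phi$ into a separable Hilbert space with $\phi(0)=0$ and $|\phi(x)-\phi(x')|^2=\|x-x'\|^\beta$. In particular, $|\phi(x)|^2\le2\|x\|_\infty^\beta$.

Put $\Phi_k=\phi(X_k)-\E[\phi(X)]$ and $\Psi_k=\phi(Y_k)-\E[\phi(Y)]$, and let bars denote averages over $k\le b$. Expanding the squared distances in \eqref{eq:T} gives, as in \cite{L},
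\[
T=4|C|^2\,,\quad T_b=4|C_b|^2\,,\qquad C=\E[\Phi_1\otimes\Psi_1]\,,\quad C_b=\frac1b\sum_{k=1}^b\Phi_k\otimes\Psi_k-\ov\Phi\otimes\ov\Psi\,.
\]
Under (A1) the eighth moments of $|\Phi_1|$ and $|\Psi_1|$ are bounded, uniformly in $\omega$. The Marcinkiewicz--Zygmund inequality in Hilbert space then gives
\begin{equation}\label{eq:fourth}
T\le c\,,\qquad\E\big[|\ov\Phi\otimes\ov\Psi|^4\big]\le c\,b^{-4}\,,\qquad\E\big[(\sqrt{T_b}-\sqrt T)^4\big]\le16\,\E\big[|C_b-C|^4\big]\le c\,b^{-2}\,.
\end{equation}
This contains part 1 of Proposition~\ref{prop:limit}.

Put $x_k=\phi(X_k)-b^{-1}\sum_l\phi(X_l)$ and define $y_k$ in the same way. Permuting the $Y$'s by a uniform random permutation $\pi$ turns $C_b$ into $C_b^\pi=b^{-1}\sum_kx_k\otimes y_{\pi(k)}$. Given the data, this vector has mean zero and covariance operator
\begin{equation}\label{eq:cov}
(b-1)^{-1}\,\widehat\Sigma_X\otimes\widehat\Sigma_Y\,,
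\end{equation}
where $\widehat\Sigma_X,\widehat\Sigma_Y$ are the empirical covariance operators of $(x_k)$ and $(y_k)$.

\subsection{Proof of Proposition~\ref{prop:scan}}
{\bf1.} For a group $I$, the trace of $\widehat\Sigma_X$ is $a_I^\omega(X)/2$. By \eqref{eq:cov}, the permutation mean of $(b-1)T_I^\omega$ is $a_I^\omega(X)a_I^\omega(Y)$. Under independence, Markov's inequality shows that a group signals with probability at most $1/16$. Given the network, the $R$ groups of a block are independent. So at least half of them signal with probability at most $2^R16^{-R/2}=2^{-R}\le n^{-3}$. There are at most $nJ\le n^2$ pairs of a block and a network, and part 1 follows.

{\bf2.} By \eqref{eq:fourth}, (A1) and Markov's inequality there is a constant $c_1$ such that, for each $\omega$, with probability at least $15/16$,
\[
a_I^\omega(X)\,a_I^\omega(Y)\le c_1\qquad\text{and}\qquad\big|\sqrt{T_I^\omega}-\sqrt{T^\omega}\big|\le\sqrt{c_1/b}\,.
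\]
Choose $c_0\ge64c_1$ with $T^\omega\le c_0$ for all $\omega$. Call a network {\em good} for a block with group size $b$ if $T^\omega\ge c_0/b$. For a good network, the event above implies $(b-1)T_I^\omega\ge49c_1/2$, so the group signals. As in part 1, it follows that if some block has a good network, then the conditional probability of no alarm is at most $n^{-3}$.

The probability that no block has a good network is at most
\[
\exp\Big(-J\,\E_\omega\Big[\sum_b\lfloor n'/b\rfloor\,\1(T^\omega\ge c_0/b)\Big]\Big)\,.
\]
Put $\tau_n=2c_0/n'$, and suppose that $T^\omega\ge\tau_n$. The smallest $b\in\{2,4,\ldots\}$ with $b\ge c_0/T^\omega$ satisfies $b\le2c_0/T^\omega\le n'$. Its term in the sum is at least $n'/(2b)\ge T^\omega/(2\tau_n)$. This proves part 2.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}
Part 1 was shown in \eqref{eq:fourth}. Use the representation for $\|\cdot\|_2$. Let $\Sigma_X,\Sigma_Y$ be the covariance operators of $\Phi_1,\Psi_1$, and let $G$ be centered Gaussian with covariance $\Sigma_X\otimes\Sigma_Y\ne0$. The distribution function of $4|G|^2$ is continuous and strictly increasing on $(0,\infty)$. Let $t_\alpha$ be its $(1-\alpha)$-quantile.

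{\bf2.} In probability, $\widehat\Sigma_X\to\Sigma_X$ and $\widehat\Sigma_Y\to\Sigma_Y$ in trace norm, and $n^{-1/4}\max_k|x_k|\to0$, $n^{-1/4}\max_k|y_k|\to0$. These facts involve only the marginal laws.

Hoeffding's combinatorial central limit theorem \cite{H} states that $\sum_kd_{k\pi(k)}$ is asymptotically $N(0,\sigma^2)$ if the arrays $(d_{kl})$ have zero row and column sums, $\max|d_{kl}|\to0$ and $n^{-1}\sum d_{kl}^2\to\sigma^2$. We apply it to $d_{kl}=n^{-1/2}\langle z,x_k\otimes y_l\rangle$ for fixed $z$. Tightness follows from \eqref{eq:cov} and the convergence in trace norm. Hence the conditional law of $\sqrt n\,C_n^\pi$ converges weakly in probability to that of $G$, and $t_n\to t_\alpha$.

Next apply Lemma~\ref{lem:perm} to the matrices with entries $\|X_k-X_l\|_\omega^\beta-\|X_k-X_l\|_2^\beta$ and $\|Y_k-Y_l\|_\omega^\beta$, and then to those with entries $\|X_k-X_l\|_2^\beta$ and $\|Y_k-Y_l\|_\omega^\beta-\|Y_k-Y_l\|_2^\beta$. For the permuted statistics this gives
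\[
\E\big|n\ov T_n^\pi-nT_n^\pi\big|\le c\sum_{Z\in\{X,Y\}}\Big(\E\big[(\|Z_1-Z_2\|_\omega^\beta-\|Z_1-Z_2\|_2^\beta)^2\big]\Big)^{1/2}\,,
\]
where the expectations include the networks. Since $q\ge16m\to\infty$, we have $\|f\|_\omega\to\|f\|_2$ in probability for every bounded $f$. By \eqref{eq:norm} and dominated convergence, the right-hand side tends to zero. So the permutation distribution of $n\ov T_n$ has the same limit, and $\ov t_n\to t_\alpha$.

{\bf3.} If $nT\to\infty$ along a subsequence, then $nT_n\to\infty$ in probability along it, by \eqref{eq:fourth}. Otherwise $z_n=\sqrt n\,C$ is bounded. The laws $P_n$ are tight on $L^2(B)\times L^2(B)$. After passing to a subsequence we may assume that $P_n$ converges weakly to some $P$, that $z_n$ converges weakly to some $z$, and that $|z_n|\to r$.

The fourth moments of $|\Phi_1\otimes\Psi_1|$ are bounded, so $C=0$ under $P$. By \eqref{eq:iff}, $P$ is the product law. Under it, $\Phi_1\otimes\Psi_1$ has covariance $\Sigma_X\otimes\Sigma_Y$. The same moment bound allows us to couple the laws of $\Phi_1\otimes\Psi_1$ under $P_n$ and $P$ with mean square difference tending to zero. The centered normalized sums of $n$ independent copies of the coupled pair then differ by $o_\P(1)$. The central limit theorem in Hilbert space and \eqref{eq:fourth} show that $\sqrt n(C_n-C)$ converges in distribution to $G$. Therefore
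\[
nT_n/4=|z_n+\sqrt n(C_n-C)|^2\stackrel d\to r^2+2\langle z,G\rangle+|G|^2\,.
\]
Given all coordinates of $G$ in an eigenbasis except one of positive variance, the limit is a non-constant quadratic function of a normal variable. Hence it has no atoms.\qed

\section{Proofs of the lower bounds}\label{sec:proof3}
\subsection{Construction of alternatives}
Let $\zeta=\zeta(Y)$ be a symmetric random sign, and let $g$ satisfy $|g|\le1$ and $\E[g(X)]=0$. Let $P_g$ have density $1+g(x)\zeta(y)$ with respect to the product law $P_0$. Then $P_g$ and $P_0$ have the same marginals. Under $P_g$, the right-hand side of \eqref{eq:T} factorizes:
\[
T=\E\big[g(X_1)g(X_2)\|X_1-X_2\|_2^\beta\big]\;\E\big[\zeta(Y_1)\zeta(Y_2)\|Y_1-Y_2\|_2^\beta\big]\,.
\]
The function $x^\beta$ is a positive multiple of $\int_0^\infty(1-\ex^{-\la x^2})\la^{-1-\beta/2}d\la$. Hence
\begin{equation}\label{eq:H}
T=c_Y\int_0^\infty H(\la)\,\la^{-1-\beta/2}\,d\la\,,\qquad H(\la)=\E\big[g(X_1)g(X_2)\,\ex^{-\la\|X_1-X_2\|_2^2}\big]\,,
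\end{equation}
where $c_Y$ depends only on $\beta$, $\zeta$ and the law of $Y$. The kernel $\ex^{2\la\langle x,x'\rangle}-1$ is positive semidefinite, so
\begin{equation}\label{eq:Hlow}
H(\la)\ge\big(\E\big[g(X)\,\ex^{-\la\|X\|_2^2}\big]\big)^2\ge0\,.
\end{equation}
By \eqref{eq:iff}, $c_Y>0$.

\begin{lemma}\label{lem:adapt}
Suppose that, for each $\bfu$, the value $X(\bfu)$ is a function of $Z_0$ and $Z_{j(\bfu)}$, where $Z_0,\ldots,Z_K$ are random elements and $j(\bfu)\in\{1,\ldots,K\}$. Suppose that $(Y,Z_0,(Z_j)_{j\in S})$ has the same law under $P_g$ and $P_0$ whenever $|S|\le p$. Then a test based on any design with $p$ locations has the same rejection probability under both laws.
\end{lemma}
\begin{proof}
Condition on the external randomization. Fix sets $S_1,\ldots,S_n$ of size at most $p$. Consider the event that the test rejects and that, for each $i$, the indices $j(\bfu)$ visited in replicate $i$ form the set $S_i$. This event is determined by the variables $(Y,Z_0,(Z_j)_{j\in S_i})$ of the replicates $i\le n$: one runs the design until it stops or leaves one of the sets. So it has the same probability under both laws. Now sum over the sets.
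\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Take $\zeta={\rm sign}\,Y(1,\ldots,1)$. Write $X(\bfu)=W(\1_{[{\bf0},\bfu]})$ for a white noise $W$, and put $A\theta(\bfu)=\int_{[{\bf0},\bfu]}\theta$. The operator $\Gamma=A^*A$ is of trace class.

\begin{lemma}\label{lem:gauss}
Let $\theta_1,\ldots,\theta_k$ be orthonormal, and let $A\theta_1,\ldots,A\theta_k$ be orthogonal with common norm $\sigma$. For $g=\prod_{j\le k}\sin W(\theta_j)$ we have $T\ge c_2(c_3\sigma^2)^k$ under $P_g$, where $c_2,c_3>0$ depend only on $d$ and $\beta$.
\end{lemma}
\begin{proof}
Let $\la\in[1,2]$, and let $W_1,W_2$ be the noises of $X_1,X_2$. The noises $(W_1\pm W_2)/\sqrt2$ are independent, and $X_1-X_2$ depends on only one of them. Gaussian integration in an eigenbasis of $\Gamma$ gives
\[
\E\big[\ex^{iW_1(\theta)-iW_2(\theta')}\ex^{-\la\|X_1-X_2\|_2^2}\big]=D_\la\exp\Big(-\frac{\|\theta\|_2^2+\|\theta'\|_2^2}2+\frac{\langle\theta+\theta',O(\theta+\theta')\rangle}4\Big)\,.
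\]
Here $D_\la=\det(I+4\la\Gamma)^{-1/2}\ge D_2>0$ and $O=I-(I+4\la\Gamma)^{-1}\succeq c_4\Gamma$ for a constant $c_4>0$. The matrix $\Omega=(\langle\theta_j,O\theta_l\rangle)$ therefore satisfies $\Omega\succeq rI$ with $r=c_4\sigma^2$. Expanding the sines, we obtain
\[
H(\la)=\frac{D_\la}{(4\ex)^k}\sum_{\bfs,\bft\in\{-1,1\}^k}v_\bfs\,v_\bft\,\ex^{\bfs^\top\Omega\bft/2}\,,\qquad v_\bfs=s_1\cdots s_k\,\ex^{\bfs^\top\Omega\bfs/4}\,.
\]

The matrix $(\ex^{\bfs^\top\Omega\bft/2})$ is the entrywise product of $(\ex^{r\,\bfs^\top\bft/2})$ and a positive semidefinite matrix with diagonal entries at least one. The first factor is a tensor power with smallest eigenvalue $(2\sinh(r/2))^k\ge r^k$. By Schur's product theorem, the smallest eigenvalue of the product is also at least $r^k$. Since $|v_\bfs|\ge1$, we get $H(\la)\ge D_2\,(r/(2\ex))^k$. Now use \eqref{eq:H} and \eqref{eq:Hlow}.
\end{proof}

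For an integer $K$ let $I_j=((j-1)/K,j/K)$, $j\le K$. Let $\theta_j(\bfu)$ equal $\sqrt K$ if $u_1$ lies in the left half of $I_j$, $-\sqrt K$ if it lies in the right half, and zero otherwise. The $\theta_j$ are orthonormal. The function $A\theta_j$ vanishes outside the slab $\{u_1\in I_j\}$, and $\|A\theta_j\|_2^2=3^{-d}/(4K^2)$. Moreover,
\[
X=Z_0+\sum_{j=1}^KZ_j\,A\theta_j\,,\qquad Z_j=W(\theta_j)\,,
\]
with independent $Z_0,Z_1,\ldots,Z_K$. We treat case 3 last.

{\em Case 1.} Take $K=p^{1/d}$ and $g=\sin Z_1$. Then $nT\ge c\,n/K^2\to\infty$. The lattice misses the first slab, so the observations have the same law under $P_g$ and $P_0$.

{\em Case 2.} Choose $K$ with $p/K\to0$ and $K^2/n\to0$. Some slab $j$ contains a location with probability at most $p/K$. For $g=\sin Z_j$ we have $nT\to\infty$, and the rejection probabilities under $P_g$ and $P_0$ differ by at most $p/K$.

{\em Case 4.} Take $K=p+1$ and $g=\prod_{j\le K}\sin Z_j$. Lemma~\ref{lem:adapt} applies because $\E[\sin Z_j]=0$. By Lemma~\ref{lem:gauss}, $T\ge c_2(c/K^2)^K\ge n^{-2/3-o(1)}$.

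{\em Case 3.} Take an even $K\sim\sqrt n/\log n$. For a vector $\bfs$ of signs put
\[
\theta^\bfs=\sqrt{2/K}\sum_{j>K/2}s_j\theta_j\,,\qquad g_\bfs=\sin W(\theta^\bfs)\,.
\]
By Lemma~\ref{lem:gauss} with $k=1$, we have $nT\ge c\log^2n$ under each $P_{g_\bfs}$. Consider the uniform mixture over $\bfs$ of the laws of the observations. It suffices to show that its likelihood ratio with respect to $P_0$ has second moment $1+o(1)$. Then the average power over $\bfs$, and hence the smallest power, is at most $\alpha+o(1)$.

The function $g_\bfs$ depends only on the Brownian motion $\widetilde X(t)=X(t,1,\ldots,1)$. The field $X(\bfu)-u_2\cdots u_d\,\widetilde X(u_1)$ is independent of $(\widetilde X,Y)$ and has the same law under all the hypotheses. We may therefore assume that each replicate reveals $Y$ and the values of $\widetilde X$ at $p$ iid uniform points of $[0,1]$.

These points and the point $0$ bound $p$ consecutive gaps. Let $\Pi$ be the projection in $L^2[0,1]$ on the span of their indicators. The likelihood ratio of one replicate is
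\[
1+\zeta\,\ex^{-(1-\|\Pi\theta^\bfs\|_2^2)/2}\sin W(\Pi\theta^\bfs)\,.
\]
Since $\E[\sin W(\theta)\sin W(\theta')]=\ex^{-(\|\theta\|_2^2+\|\theta'\|_2^2)/2}\sinh\langle\theta,\theta'\rangle$, the second moment equals
\begin{equation}\label{eq:second}
\E_{\bfs,\bft}\Big[\big(1+\ex^{-1}\,\E[\sinh\langle\theta^\bft,\Pi\theta^\bfs\rangle]\big)^n\Big]\,,
\end{equation}
where $\bfs,\bft$ are independent and uniform.

Put $h(x)=\min(x,K^{-2}/x)$, and let $L_j$ be the sum of $h(|E|)$ over the gaps $E$ with an endpoint in $I_j$. Only these gaps have $\int_E\theta_j\ne0$. Also, $|\int_E\theta_j|\le\sqrt K\min(|E|,1/K)$ and $|\int_E\theta^\bfs|\le\sqrt2\min(|E|,1/K)$. Hence
\[
\langle\theta^\bft,\Pi\theta^\bfs\rangle=\sum_{j>K/2}t_j\,\ell_j(\bfs)\,,\qquad\text{where }\ell_j(\bfs)=\sqrt{2/K}\,\langle\theta_j,\Pi\theta^\bfs\rangle\,,\quad|\ell_j(\bfs)|\le2L_j\,.
\]
We have $\sum_jL_j\le2p/K$. For $j>K/2$, a gap with an endpoint in $I_j$ either joins two sample points or has length more than $1/2$. Therefore
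\[
\E[L_j]\le\frac pK\Big(2p\int_0^1h(x)\,dx+\frac2{K^2}\Big)\le c\,p^2K^{-3}\log K=:\delta\,.
\]
Using $|\sinh x-x|\le|x|^3$ for $|x|\le1$, we get
\[
\E[\sinh\langle\theta^\bft,\Pi\theta^\bfs\rangle]=\sum_jt_j\,\E[\ell_j(\bfs)]+O(p^2\delta/K)\,.
\]
Now use $1+x\le\ex^x$ and average over $\bft$. This bounds \eqref{eq:second} by $\exp(n^2K\delta^2+O(np^2\delta/K))$. For $p\le n^{1/9}$ the exponent tends to zero.\qed

\subsection{Proof of the lower bounds in Theorem~\ref{thm:minimax}}
Here $Y$ is the constant field equal to a symmetric sign $\zeta$. Every joint law of $(X,\zeta)$ is then of the form $P_g$, with $g(X)=\E[\zeta\mid X]$. In each construction both $P_g$ and $P_0$ belong to the class under study. Since $\vep_{n,p}$ decreases in $p$, we may enlarge $p$.

{\em The bound $n^{-1}$.} Let $X$ be the constant field equal to a symmetric sign $\xi$, and let $g=\xi/(4\sqrt n)$. Then $T=c/n$. The likelihood ratio of the complete sample has second moment at most $\ex^{1/16}$, so no test has the required error probabilities.

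{\em The lattice.} With $K=p^{1/d}$ let $X(\bfu)=\zeta\,{\rm dist}(u_1,K^{-1}\mathbb Z)^s$. This field vanishes on the lattice, and $T=c\,K^{-\beta s}$.

{\em The bound $\ex^{-cp}$.} Let $K=20(p+1)$. There is a binary linear code of length $K$ such that all non-zero words of the code and of its dual have weight greater than $K/10$. Indeed, a random subspace of dimension $K/2$ contains a given non-zero word with probability at most $2^{-K/2}$, and so does its dual. There are at most $2^{0.47K}$ words of weight at most $K/10$, and $K\ge40$.

Let $(Z_j)$ be a uniform codeword. Divide $B$ into $K$ cells of equal measure, and let $X=(-1)^{Z_j}$ on the $j$th cell. Two distinct paths have squared $L^2$-distance more than $0.4$ and supremum distance $2$, so all differences are $10$-flat.

Put $\zeta=(-1)^{Z_1+\cdots+Z_{p+1}}$. If $|S|\le p$, then $\zeta\prod_{j\in S}(-1)^{Z_j}$ is a character of weight between $1$ and $2p+1<K/10$, and so has mean zero. Thus $\zeta$ is symmetric and independent of any $p$ coordinates, and Lemma~\ref{lem:adapt} applies. For $\la\ge2K$ we have
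\[
H(\la)\ge\P(X_1=X_2)-\ex^{-0.4\la}\ge2^{-K-1}\,.
\]
By \eqref{eq:H}, $T\ge c^{-1}\ex^{-cp}$.

{\em The bound $p^{-\beta(s/d+1/2)}$.} At the cost of a logarithmic factor we assume $p\ge m$. Divide $B$ into $K$ equal cubes, where $40pm^2\le K\le c\,pm^2$. Let $b_k(\bfu)$ be half the $s$th power of the distance from $\bfu$ to the complement of the $k$th cube. Every sum of distinct $b_k$ satisfies \eqref{eq:holder}, and $\sigma:=\|b_k\|_2\asymp K^{-s/d-1/2}$.

Let $\nu$ have the law $\P(\nu=j)=\binom{2m}{m+j}4^{-m}$, $|j|\le m$, and put
\[
\zeta=(-1)^\nu\,,\qquad\vartheta=\frac{\nu^2}{20pm}\le\frac m{20p}\,.
\]
A difference operator of order $2m$ annihilates polynomials of lower degree. Hence $\E[\zeta\vartheta^l]=0$ for $0\le l<m$. Given $\nu$, let $Z_1,\ldots,Z_K$ be iid Bernoulli$(\vartheta)$, and put $X=\sum_kZ_kb_k$.

Whichever cubes a design selects, the new values $Z_k$ that it finds in a replicate are conditionally iid Bernoulli$(\vartheta)$. Under both $P_g$ and $P_0$, its observations can thus be simulated in the same way from the vectors $(\zeta,Z_1,\ldots,Z_p)$ of the $n$ replicates. The $L^1$-distance between the two laws of this vector is
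\[
\sum_{k=0}^p\binom pk\big|\E[\zeta\,\vartheta^k(1-\vartheta)^{p-k}]\big|\le\sum_{l\ge m}\binom pl2^l\Big(\frac m{20p}\Big)^l\le\sum_{l\ge m}\Big(\frac\ex{10}\Big)^l\le2n^{-2}\,.
\]
So the rejection probabilities of any test under $P_g$ and $P_0$ differ by at most $2/n$.

Let $\la\in[\sigma^{-2},2\sigma^{-2}]$. The conditional mean of $\ex^{-\la\|X\|_2^2}$ given $\nu$ equals one if $\nu=0$, and is at most $\ex^{-K\vartheta/2}\le\ex^{-m}$ otherwise. Since $\P(\nu=0)\ge1/(2\sqrt m)$, \eqref{eq:Hlow} gives $H(\la)\ge c/m$. By \eqref{eq:H},
\[
T\ge c\,\sigma^\beta/m\ge c\,m^{-1}(pm^2)^{-\beta(s/d+1/2)}\,,
\]
which is the required bound.\qed

\appendix
\section{Second moment of a permuted matrix product}
For a symmetric $n\times n$ matrix $a$ with zero diagonal, write $|a|^2=n^{-2}\sum a_{kl}^2$. Let $\tilde a$ be obtained from $a$ by subtracting the row and column means and adding the grand mean. If $a,b$ are the matrices of $\beta$th powers of distances, then $nT_n=n^{-1}\sum\tilde a_{kl}\tilde b_{kl}$. The following bound is a crude form of the classical variance formula for such sums.

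\begin{lemma}\label{lem:perm}
For $n\ge4$, symmetric matrices $a,b$ with zero diagonal and a uniform random permutation $\pi$,
\[
\E\Big[\Big(\frac1n\sum_{k,l}\tilde a_{kl}\,\tilde b_{\pi(k)\pi(l)}\Big)^2\Big]\le c\,|a|^2|b|^2\,,
\]
where $c$ is an absolute constant.
\end{lemma}
\begin{proof}
For a partition $\mathcal Q$ of four symbols into $r$ classes, let $S_{\mathcal Q}(a)$ be the sum of $\tilde a_{kl}\tilde a_{k'l'}$ over all $(k,l,k',l')$ whose pattern of equalities is exactly $\mathcal Q$. The left-hand side equals
\[
\frac1{n^2}\sum_{\mathcal Q}\frac{S_{\mathcal Q}(a)\,S_{\mathcal Q}(b)}{n(n-1)\cdots(n-r+1)}\,.
\]
By inclusion and exclusion, $S_{\mathcal Q}(a)$ is a fixed linear combination of sums in which only equalities are imposed. Such a sum vanishes if one index is free, because the rows of $\tilde a$ sum to zero. The remaining sums are
\[
\sum_{k,l}\tilde a_{kl}^2\le n^2|a|^2\,,\qquad\sum_k\tilde a_{kk}^2\le9n|a|^2\,,\qquad\Big(\sum_k\tilde a_{kk}\Big)^2\le9n^2|a|^2\,.
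\]
For the last two bounds, note that $\tilde a_{kk}$ is the grand mean minus twice the $k$th row mean. Thus $|S_{\mathcal Q}(a)|\le9n|a|^2$ if $r=1$, and $|S_{\mathcal Q}(a)|\le c\,n^2|a|^2$ if $r\ge2$. The lemma follows.
\end{proof}

\end{document}
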